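# REALIZABILITY AND VALIDITY OF THE MEAN-FIELD EQUATIONS FOR LARGE-SCALE PERTURBATIONS OF MAGNETOHYDRODYNAMIC SYSTEMS WITH A CENTRE OF SYMMETRY

Claude

*Autonomous unpublished manuscript*

Weakly nonlinear large-scale perturbations of a centrally symmetric magnetohydrodynamic (MHD) state are formally described by mean-field equations containing tensors of eddy diffusion and eddy advection. We show that these tensors obey no restriction. For any molecular diffusivities, every pair of tensors is attained exactly by a forced state that is periodic in space and time and stable to small-scale perturbations. For periodic states that are linearly stable at all wavelengths, we prove that the mean-field equations approximate true solutions on the diffusive time scale, with a relative error of the order of the scale ratio $\varepsilon$. Such states are nonlinearly stable to zero-mean perturbations of amplitude $c\varepsilon$. An example in which the mean field blows up shows that the stability estimate can fail at amplitude $C\varepsilon$.

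**1. Introduction.** This paper takes up the weakly nonlinear stability problem of Zheligovsky [2006]. A conducting fluid is driven by a body force $F$ and by a source $J$ representing imposed currents:

$$\partial_tV=\nu\Delta V-(V\cdot\nabla)V+(H\cdot\nabla)H-\nabla P+F,\tag{1.1}$$
$$\partial_tH=\eta\Delta H+\nabla\times(V\times H)+J,\qquad \nabla\cdot V=\nabla\cdot H=0.\tag{1.2}$$

A centrally symmetric state, stable at its own scale, receives a perturbation of amplitude $\varepsilon$ that depends also on $X=\varepsilon x$ and $T=\varepsilon^2t$. The formal expansion in that paper gives the following equations for the solenoidal mean $w=(w^v,w^h)$ of the leading term:

$$\partial_Tw^v=\nu\Delta w^v-{\rm div}\,(w^v\otimes w^v-w^h\otimes w^h+\mathcal S)-\nabla p',\tag{2.1}$$
$$\partial_Tw^h=\eta\Delta w^h+\nabla\times(w^v\times w^h+\mathcal E).\tag{2.2}$$

The symmetric stress $\mathcal S$ and the electromotive force $\mathcal E$ each have two parts. One is linear in $\nabla w$ (eddy diffusion, $D$), and the other is quadratic in $w$ (eddy advection, $A$). The derivation leaves open which pairs $(D,A)$ can occur, and whether (2) approximates solutions of (1).

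The formal theory was developed further in the monograph of Zheligovsky [2011]. Information on the range of the tensors comes from examples. These include negative eddy viscosity [Dubrulle and Frisch, 1991; Gama et al., 1994] and negative magnetic eddy diffusivity [Lanotte et al., 1999]. In computations the latter can become unbounded near the onset of a small-scale dynamo [Gama et al., 2019]. Chertovskih and Zheligovsky [2015] observed blow-up numerically in amplitude equations for convective dynamos. The closest rigorous results concern linear long-wave instability of shear flows [Colombo et al., 2025; Feola et al., 2026] and nonlinear regimes driven by the $\alpha$-effect [Gérard-Varet, 2005, 2007; Bouya, 2011]. We know of no description of the range of $(D,A)$ and no error estimate for (2).

Our main result, Theorem 1, is that the range is the whole 296-dimensional space of pairs. Theorem 2 gives the error estimate. Together they yield a linearly stable state that amplifies perturbations of order $\varepsilon$ by an unbounded factor.

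Several ideas are borrowed. The realizability question is modelled on that of Milton and Cherkaev [1995] in elasticity. Generation of an $\alpha$-effect by short waves goes back to Roberts [1970], and the cross couplings of mean flow and mean magnetic field were studied by Courvoisier et al. [2010]. Kraichnan [1976] found that fluctuations of the $\alpha$-effect change the eddy diffusivity. The proof of Theorem 2 adapts the Bloch-wave method of Schneider [1996] and Johnson et al. [2014]. The new ingredient is a sequence of nilpotent pulses. Its contribution to the tensors grows like a power of its amplitude, while the pause needed to keep the state stable grows only logarithmically.

**2. Assumptions on the MHD state and notation.** Write $u=(v,h)$, $\Lambda u=(\nu v,\eta h)$ and $\kappa=\min(\nu,\eta)>0$. Let $\mathbb M$ be the space of real $3\times3$ matrices modulo multiples of the identity, which the pressure absorbs. Denote by $[\mathcal E]$ the antisymmetric matrix $p\mapsto\mathcal E\times p$. Define a symmetric bilinear form $\Sigma$ and a symbol $\mathsf n$ by

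$$\Sigma(u,u)=v\otimes v-h\otimes h+[v\times h],\qquad \mathsf n(p)M=(\mathcal P_pM^sp,\ M^ap).\tag{3}$$

Here $M^s$ and $M^a$ are the symmetric and antisymmetric parts of $M$, $\mathcal P_p$ projects onto $p^\perp$, and $\mathsf n(0)=0$. Let $\mathcal N$ be the Fourier multiplier with symbol $i\mathsf n(p)$. Thus $\mathcal N(\mathcal S+[\mathcal E])=(\mathcal P\,{\rm div}\,\mathcal S,-\nabla\times\mathcal E)$, where $\mathcal P$ is the solenoidal projection.

A *state* is a smooth solenoidal field $U=(V,H)$ that is $2\pi$-periodic in each $x_j$, periodic or constant in $t$, and odd in $x$. It solves (1) with the $F$ and $J$ found by substitution. Its perturbations satisfy

$$\partial_tu=\mathcal Lu-\mathcal N\Sigma(u,u),\qquad \mathcal Lu=\Lambda\Delta u-\mathcal N(\alpha u),\tag{4}$$

where $\alpha u=2\Sigma(U,u)$. As an intermediate device we also allow $\alpha(x,t)$ to be any smooth, odd, periodic field of linear maps $\mathbb R^6\to\mathbb M$. We call such a field a *medium*.

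The cell average is $\langle\cdot\rangle$, the space-time average is $\langle\!\langle\cdot\rangle\!\rangle$, and $\Pi y=y-\langle y\rangle$. We use the norms
$$\|y\|_m=\sum_p(1+|p|)^m|\hat y(p)|,\qquad\|y\|=\|y\|_0.$$
The last one is an algebra norm and dominates the maximum norm. The letters $C$ and $c$ denote positive constants that may change from line to line.

Let $\mathcal W(t,s)$ be the evolution operator of $\mathcal L$. A medium is *stable* (to small-scale perturbations) if

$$\|\mathcal W(t,s)y\|\le Ce^{-c(t-s)}\|y\|\quad\text{for all $2\pi$-periodic $y$ with }\langle y\rangle=0.\tag{5}$$

This is the periodic form of the hypothesis of Zheligovsky [2006]. It does not matter whether $y$ is required to be solenoidal, since its potential part obeys the heat equation. By parabolic smoothing, (5) implies

$$\|\mathcal W(t,s)y\|\le C(t-s)^{-1/2}e^{-c(t-s)}\|y\|_{-1},\qquad\langle y\rangle=0.\tag{6}$$

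For $q\in\mathcal Q=(-\frac12,\frac12]^3$, let $\mathcal L_q,\mathcal N_q,\mathcal W_q$ be the operators $\mathcal L,\mathcal N,\mathcal W$ conjugated by $e^{iq\cdot x}$, acting on $2\pi$-periodic fields. A stable state is *diffusively stable* if

$$\|\mathcal W_q(t,s)y\|\le Ce^{-c|q|^2(t-s)}\|y\|\tag{7}$$

for all $q\in\mathcal Q$, whenever $e^{iq\cdot x}y$ is solenoidal.

The operator $\Pi\mathcal L_q-\mathcal L$ has norm $O(|q|)$ from $\|\cdot\|$ to $\|\cdot\|_{-1}$. Hence, for a stable medium and small $q$, the evolution operator $\widetilde{\mathcal W}_q$ of $\Pi\mathcal L_q$ on zero-mean fields also satisfies (5) and (6).

We also need a form of Gronwall's inequality. For bounded $g\ge0$,

$$g(t)\le a+b\int_0^t(t-s)^{-1/2}g(s)\,ds\quad\Rightarrow\quad g(t)\le2ae^{4\pi b^2t}.\tag{8}$$

To see this, multiply by $e^{-4\pi b^2t}$ and take the supremum.

**3. Auxiliary problems and mean-field equations.** Let $\mathcal N'_\xi$ be the multiplier with symbol $(\xi\cdot\nabla_p)\mathsf n(p)$ for $p\ne0$, and zero for $p=0$. For a stable medium, $w\in\mathbb R^6$ and $\xi\in\mathbb R^3$, the problems

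$$\partial_t\Phi=\mathcal L\Phi,\qquad\Phi=\Phi[w]=w+S[w],\tag{9.1}$$
$$\partial_tG=\mathcal LG+2\Lambda(\xi\cdot\nabla)S-\mathcal N'_\xi(\alpha\Phi),\tag{9.2}$$
$$\partial_tQ=\mathcal LQ-\mathcal N\Sigma(\Phi,\Phi)\tag{9.3}$$

have unique periodic solutions with $\langle S\rangle=\langle G\rangle=\langle Q\rangle=0$. These are the auxiliary problems of the first, second and third types of Zheligovsky [2006], with the pressure eliminated. The field $\Phi$ is even in $x$, so $\langle\alpha\Phi\rangle=0$. The eddy tensors are

$$D(\xi,w)=\langle\!\langle\alpha G\rangle\!\rangle,\qquad A(w)=\langle\!\langle\alpha Q+\Sigma(S,S)\rangle\!\rangle.\tag{10}$$

Put $D(\nabla w)=\sum_jD(e_j,\partial_{X_j}w)$, and define $G(\nabla w)$ in the same way. Then (2) reads

$$\partial_Tw=\Lambda\Delta_Xw-\mathcal N_X\big(\Sigma(w,w)+D(\nabla w)+A(w)\big).\tag{11}$$

(The signs agree with the averaged equation that precedes (29.1) in the cited paper. Some quadratic terms in its (29.1) and (31) are printed with the opposite sign.)

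Since $w$ is solenoidal, we regard $D$ as a linear map from pairs of traceless gradients to $\mathbb M$. It has $16\cdot8=128$ entries. The quadratic map $A:\mathbb R^6\to\mathbb M$ has $21\cdot8=168$ entries. Let $\mathbb E$ be the space of all pairs $(D,A)$, and let $\mathcal T(\alpha)$ or $\mathcal T(U)$ denote the pair (10). Let $\mathcal R\subset\mathbb E$ be the set of pairs attained by stable *states*.

**Theorem 1.** *For any $\nu,\eta>0$ we have $\mathcal R=\mathbb E$. Moreover, every pair in some neighbourhood of zero is attained by a diffusively stable state.*

The molecular terms in (11) have the same form as the eddy terms and can therefore be cancelled. For instance, the equations of ideal MHD and the backward heat equation both occur as mean-field equations.

**Theorem 2.** *Let $U$ be diffusively stable and let $1/\varepsilon$ be a positive integer. Let $u$ solve (4) with solenoidal initial data of period $2\pi/\varepsilon$ in each $x_j$. The following hold with constants independent of $\varepsilon$.*

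*(a) If $u(0)$ has zero mean and $\|u(0)\|\le c_0\varepsilon$, with $c_0$ sufficiently small, then $u$ exists for all $t\ge0$ and*
$$\|u(t)\|\le Ce^{-c\varepsilon^2t}\|u(0)\|.$$

*(b) Let $w$ be any smooth solenoidal $2\pi$-periodic solution of (11) for $0\le T\le T_0$. Suppose that $\|u(0)-\varepsilon u_0(x,\varepsilon x)\|\le C_0\varepsilon^2$, where $u_0(x,X)$ is smooth, $2\pi$-periodic in both arguments, and $\langle u_0\rangle=w(\cdot,0)$. Then for small $\varepsilon$ the solution exists for $0\le t\le T_0/\varepsilon^2$, and*
$$\|u(t)-\varepsilon\Phi[w(\varepsilon x,\varepsilon^2t)]\|\le C\varepsilon(\varepsilon+e^{-ct}).\tag{12}$$

Theorem 1 is proved in Sections 4–7, and Theorem 2 in Section 8.

**4. Alternation of states.** We first reduce Theorem 1 to a statement about the convex hull.

**Lemma 1.** *If the convex hull of $\mathcal R$ is $\mathbb E$, then Theorem 1 holds.*

*Proof.* Let $\mathcal B$ be the closed unit ball about a given $z_0\in\mathbb E$. Enclose it in the interior of a simplex, and write the vertices as convex combinations of points of $\mathcal R$. This gives stable states $U_1,\dots,U_d$ and positive affine functions $\theta_j$ on $\mathcal B$ with
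$$\sum_j\theta_j(z)=1,\qquad\sum_j\theta_j(z)\mathcal T(U_j)=z.$$

Take $L'\ge L\gg1$ and put $t_j=L(\theta_1+\dots+\theta_j)$, $t_0=0$. Let $\chi$ be smooth, equal to 0 for $t\le0$ and to 1 for $t\ge1$. Define an $L'$-periodic state by
$$U^z=\sum_j\chi(t-t_{j-1})\chi(t_j-t)U_j,\qquad0\le t\le L'.$$

A time interval of length $\tau$ meets $O(1+\tau/L)$ switching zones. On zero-mean fields the evolution operator is therefore bounded by $C^{1+\tau/L}e^{-c\tau}$. For large $L$, the state $U^z$ is thus stable with constants independent of $z,L,L'$. Its auxiliary fields are uniformly bounded in each norm $\|\cdot\|_m$.

On a stretch where $U^z=U_j$, the difference between the two fields $S$ solves the homogeneous equation and decays exponentially. The differences between the fields $G$, and between the fields $Q$, then have exponentially decaying sources, so they decay too. The same applies on $[L,L']$, where $U^z=0$. Integrating the fluxes in (10) over a period gives
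$$\Psi(z):=(L'/L)\,\mathcal T(U^z)=z+O(1/L),$$
uniformly in $z$ and $L'$.

The map $\Psi$ is continuous. Fix $L$ so large that the error is below $1/2$. If $|z'-z_0|\le1/2$, the map $z\mapsto z'+z-\Psi(z)$ sends $\mathcal B$ to itself, and Brouwer's theorem gives $z$ with $\Psi(z)=z'$. Taking $L'=L$ proves $z_0\in\mathcal R$.

Now take $z_0=0$. The states $U^z$ attain the whole ball of radius $L/(2L')$ about zero. It remains to prove (7) for them when $L'$ is large.

Let $\partial_ty=\mathcal L_qy$ with $q\neq0$ small. Put $\bar y=\langle y\rangle$ and $y=\Phi[\bar y]+r$. Since $\langle\alpha\Phi\rangle=0$,

$$\dot{\bar y}=-|q|^2\Lambda\bar y-i\mathsf n(q)\langle\alpha r\rangle,\tag{13.1}$$
$$\partial_tr=\Pi\mathcal L_qr+\Pi(\mathcal L_q-\mathcal L)\Phi[\bar y]-S[\dot{\bar y}].\tag{13.2}$$

Set $\lambda=\kappa|q|^2/2$ and $\mu(t)=\sup_{s\le\tau\le t}e^{\lambda(\tau-s)}(|\bar y(\tau)|+\|r(\tau)\|)$. The last two terms in (13.2) are $O(|q|)(|\bar y|+\|r\|)$, so the bound for $\widetilde{\mathcal W}_q$ gives
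$$e^{\lambda(t-s)}\|r(t)\|\le Ce^{-c(t-s)}\mu(s)+C|q|\mu(t).$$

Insert this into (13.1). The medium vanishes outside intervals of length $L$ that recur with period $L'$. The integral of $e^{-\lambda(t-\tau)}$ over the parts of these intervals with $\tau\le t$ is at most $2L+L/(\lambda L')$. Therefore
$$\mu(t)\le C\mu(s)+C\big(|q|+|q|^2L+L/L'\big)\mu(t).$$
This proves (7) for $|q|\le q_0(L)$ and large $L'$. For $q=0$, (7) follows from (5) and the boundedness of $\Phi$. For $|q|\ge q_0$, the map over one period has norm at most $C(L)e^{-\kappa q_0^2(L'-L)}$, which is less than 1 for large $L'$. ∎

**5. Modulated $\alpha$-effect of short waves.** A *coupling* is a map of one of two types:

$$\text{(I)}\quad Bu=\beta(x)h,\qquad\qquad\text{(II)}\quad Bu=[\gamma(x)v].\tag{14}$$

Here $\beta(x)$ is any linear map from $\mathbb R^3$ to symmetric matrices, $\gamma(x)$ is a symmetric matrix, and both are odd trigonometric polynomials.

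**Lemma 2.** *Let $\alpha$ be a finite sum of couplings multiplied by smooth $\Theta$-periodic functions of $t$. If $\alpha$ is stable, then $\mathcal T(\alpha)$ lies in the closure of $\mathcal R$.*

*Proof. Construction of the states.* Take $n\in\mathbb Z^3\setminus\{0\}$, vectors $a,b\perp n$ and a phase $\varphi$. Put $\omega=2\pi/\Theta$ and
$$\rho_\nu^\pm={\rm Re}\,\frac{e^{\pm i\varphi}}{\nu|n|^2+i\omega},$$
and define $\rho_\eta^\pm$ likewise. Let

$$\Gamma u=(\rho_\eta^++\rho_\nu^-)(n\cdot h)(a\otimes b+b\otimes a)+(\rho_\nu^+-\rho_\eta^-)(n\cdot v)[a\times b].\tag{15}$$

For $\varphi=0$ and $a=b$, this is a positive multiple of $(n\cdot h)\,a\otimes a$. Such maps span all maps of type I with values in $\mathbb M$. Indeed, a functional annihilating them is given by a traceless symmetric matrix $Y(n)$, linear in $n$, with $a\cdot Y(n)a=0$ whenever $a\perp n$. The polynomial $a\cdot Y(n)a$ is then divisible by $a\cdot n$, so it equals $(a\cdot n)(a\cdot g)$ for a constant vector $g$. The trace condition gives $g\cdot n=0$ for all $n$, and so $Y=0$.

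For $\varphi=\pi/2$, the second coefficient in (15) is positive. Since $a\times b\parallel n$, we obtain $\gamma=n\otimes n$ up to a term of type I. These matrices span all symmetric ones.

Both conclusions persist when $n$ is replaced by an integer multiple. We may therefore write
$$\alpha=-\tfrac14\sum_j\chi_j(t)\sin(k_j\cdot x)\,\Gamma_j,\qquad n_i\ne\pm n_j\ \text{ for }i\ne j.$$
For a large integer $N$, put $\vartheta=\omega N^2t$ and define the state $U_N$ by

$$V_N=N^{1/2}\sum_ja_j\sin(Nn_j\cdot x)\cos\vartheta,\tag{16.1}$$
$$H_N=N^{1/2}\sum_j\chi_j(t)\,\mathcal P_{Nn_j+k_j}b_j\,\sin\big((Nn_j+k_j)\cdot x\big)\cos(\vartheta-\varphi_j).\tag{16.2}$$

Its medium $\alpha^N$ has norm $O(N^{1/2})$ and wave numbers at least $3N/4$. Denote its operator (4) by $\mathcal L^N$.

*Uniform bounds.* Split $y=y^<+y^>$ at the wave number $N/4$, and put $\|y\|_*=\|y^<\|+N^{1/2}\|y^>\|$. On a fixed time interval consider solutions of
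$$\partial_ty_N=\mathcal L^Ny_N+f_N,\qquad\langle f_N\rangle=0,$$
with $\|y_N(0)\|_*$ and $\sup_t\|f_N\|_{-1}$ bounded.

Since $(\alpha^Ny^<)^<=0$, Duhamel's formula for the heat equation gives

$$\|y_N^<(t)\|\le\|y_N^<(0)\|+C\int_0^t(t-s)^{-1/2}\big(N^{1/2}\|y_N^>\|+\|f_N\|_{-1}\big)ds,\tag{17.1}$$
$$\|y_N^>(t)\|\le e^{-cN^2t}\|y_N^>(0)\|+C\int_0^t\frac{e^{-cN^2(t-s)}}{(t-s)^{1/2}}\big(N^{1/2}\|y_N\|+\|f_N\|_{-1}\big)ds.\tag{17.2}$$

The kernel in (17.2) has integral $O(1/N)$. Thus $N^{1/2}\|y_N^>\|\le C+C\sup_{s\le t}\|y_N^<\|$, and (8) shows that $\|y_N\|_*$ is bounded.

It follows that $y_N^<$ solves the heat equation with a source bounded in $\|\cdot\|_{-1}$. It is therefore bounded in $\|\cdot\|_{1/2}$ away from $t=0$, and each of its Fourier coefficients is Lipschitz in $t$, uniformly in $N$. Along a subsequence, $y_N\to y$ in $\|\cdot\|$, locally uniformly for $t>0$. Each Fourier coefficient converges uniformly up to $t=0$.

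*The limit flux.* We claim that each Fourier coefficient of $\alpha^Ny_N$ converges weakly in $t$ to that of $\alpha y$. Only $y_N^>$ contributes to a fixed coefficient, so these coefficients are bounded. For $t>0$,
$$N^{1/2}y_N^>=-N^{1/2}\int_0^te^{(t-s)\Lambda\Delta}\big(\mathcal N(\alpha^Ny_N)\big)^>ds+o(1).$$
The operator on the right is uniformly bounded, and its memory is $O(N^{-2})$. We may therefore replace $y_N$ in it by $y$. By approximation, we may also take $y=(v,h)$ to be a trigonometric polynomial that is smooth in $t$.

To leading order, $y$ and $\chi_j$ can then be treated as constants. Drop the index $j$. From (3),
$$2\mathsf n(n)\Sigma((a,0),y)=\big((n\cdot v)a,-(n\cdot h)a\big)=:g_1,$$
$$2\mathsf n(n)\Sigma((0,b),y)=\big(-(n\cdot h)b,(n\cdot v)b\big)=:g_2.$$
With $Z=(\Lambda|n|^2+i\omega)^{-1}$, the contribution of the $j$th pair of waves to $N^{1/2}y_N^>$ is
$$-{\rm Re}(e^{i\vartheta}Z)\,g_1\cos(Nn\cdot x)-\chi\,{\rm Re}(e^{i(\vartheta-\varphi)}Z)\,g_2\cos((Nn+k)\cdot x)+o(1).$$

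Apply $N^{-1/2}\alpha^N$ to this field. Products of waves with different $j$, and products of a wave with its own response, have spatial frequencies of order $N$ and vanish in the limit. The two cross products have the limit
$$-\tfrac14\chi\sin(k\cdot x)\big\{2\Sigma((0,b),\rho^+g_1)-2\Sigma((a,0),\rho^-g_2)\big\},$$
where $\rho^\pm={\rm diag}(\rho_\nu^\pm,\rho_\eta^\pm)$. By (3), the expression in braces is $\Gamma y$. This proves the claim.

Consequently, if the Fourier coefficients of $f_N$ converge weakly to those of $f$, then $\partial_ty=\mathcal Ly+f$.

*Stability and convergence of the tensors.* Take $f_N=0$ and zero-mean data with $\|y_N(0)\|_*\le1$. Every limit satisfies $\|y(t)\|\le Ce^{-ct}$. By (17.2), $\limsup_N\|y_N(t)\|_*\le C'e^{-ct}$ for $t>0$, with $C'$ independent of $t$. Hence, for large $N$, the evolution operator over a fixed large number of periods has $\|\cdot\|_*$-norm at most $1/2$ on zero-mean fields. So $U_N$ is stable.

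This contraction and the uniform bounds show that the periodic solution $\Phi_N$ of (9.1) is bounded in $\|\cdot\|_*$. By uniqueness in the limit problem, it converges to $\Phi$.

The sources in (9.2) and (9.3) are then bounded in $\|\cdot\|_{-1}$, because
$$\|\alpha^N\Phi_N\|_{-1}\le\|\alpha^N\Phi_N^>\|+CN^{-1}\|\alpha^N\Phi_N^<\|\le C.$$
They converge weakly to the corresponding sources for $\alpha$. The same argument therefore applies to $G_N$ and $Q_N$, and every term in (10) converges. ∎

**6. Sequences of pulses.** Let $B_1,\dots,B_d$ be couplings. Starting from $\Phi_0=w$ and $G_0=0$, define

$$\Phi_j=\Phi_{j-1}-\mathcal N(B_j\Phi_{j-1}),\qquad G_j=G_{j-1}-\mathcal N(B_jG_{j-1})-\mathcal N'_\xi(B_j\Phi_{j-1}),\tag{18.1}$$
$$\delta D=\sum_j\langle B_jG_{j-1}\rangle,\qquad\delta A=\int_0^\infty\big\langle\Sigma(e^{t\Lambda\Delta}S_d,\,e^{t\Lambda\Delta}S_d)\big\rangle\,dt,\tag{18.2}$$

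where $S_d=\Phi_d-w$.

**Lemma 3.** *Let a linear functional $\mathcal F$ on $\mathbb E$ be bounded above on $\mathcal R$. Let the couplings $B_j$ depend polynomially on a parameter $R$. If the polynomial $\mathcal F(\delta D,\delta A)$ has degree at most $m$, where $m\ge1$, then its coefficient of $R^m$ is nonpositive.*

*Proof.* Let $\chi\ge0$ be smooth, supported in $(0,1)$, with integral 1. For $0<\sigma<1/d$ and $\Theta>2$, consider the $\Theta$-periodic medium
$$\alpha=\sum_j\sigma^{-1}\chi(t/\sigma-j+1)B_j,\qquad0\le t\le\Theta.$$

A coupling of type I depends only on $h$ and drives only $v$. For type II the roles are reversed. Since $\Lambda$ is diagonal, $B_je^{t\Lambda\Delta}\mathcal NB_j=0$. During the $j$th pulse, which begins at $t_*=(j-1)\sigma$, the Duhamel series therefore terminates:

$$\mathcal W(t,t_*)=e^{(t-t_*)\Lambda\Delta}-\int_{t_*}^t\sigma^{-1}\chi\Big(\frac{s-t_*}\sigma\Big)e^{(t-s)\Lambda\Delta}\mathcal NB_j\,e^{(s-t_*)\Lambda\Delta}\,ds.\tag{19}$$

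Thus, for $R\ge2$, the whole sequence of pulses loses at most $d$ derivatives and amplifies by at most $CR^C$, uniformly in $\sigma$. The pause that follows restores the derivatives and damps zero-mean fields by $Ce^{-\kappa\Theta}$. The medium is stable as soon as $CR^Ce^{-\kappa\Theta}<1$.

During the pause the sources in (9.2) and (9.3) are $O(R^Ce^{-\kappa t})$. Periodicity then shows, first for $S$ and next for $G$ and $Q$, that these fields are $O(R^Ce^{-\kappa\Theta/2})$ at $t=0$, in any fixed norm of Section 2.

During the pulses, diffusion and the terms $2\Lambda(\xi\cdot\nabla)S$ and $\mathcal N\Sigma(\Phi,\Phi)$ contribute $O(R^C\sigma)$. Up to errors $O(R^C(\sigma+e^{-\kappa\Theta/2}))$, we therefore have the following:

- $\Phi$ and $G$ obey (18.1), and $Q$ remains zero during the pulses.
- The component on which $B_j$ depends does not change during the $j$th pulse, so that pulse contributes $\langle B_jG_{j-1}\rangle$ to the time integral of $\langle\alpha G\rangle$.
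- During the pause, the only flux in (10) is $\langle\Sigma(S,S)\rangle$.

Hence
$$\Theta\,\mathcal T(\alpha)=(\delta D,\delta A)+O\big(R^C(\sigma+e^{-\kappa\Theta/2})\big).$$

Choose $\sigma=R^{-C_1}$ and $\Theta=C_1\log R$, with $C_1$ large. By Lemma 2, $\mathcal F(\mathcal T(\alpha))\le\sup_{\mathcal R}\mathcal F$. It follows that $\mathcal F(\delta D,\delta A)\le C\log R$ as $R\to\infty$, which proves the lemma. ∎

**7. Calculation of the eddy coefficients of the pulses.** A proper convex subset of $\mathbb E$ lies in a half-space. By Lemma 1, it thus suffices to show that every functional $\mathcal F(D,A)=\mathcal F_D(D)+\mathcal F_A(A)$ bounded above on $\mathcal R$ is zero.

*Eddy advection.* Let
$$\ell(w)=b\cdot w^v+l\cdot w^h,\qquad l\in\mathbb Z^3,\quad b\in\mathbb R^3,\quad g=l\times b\ne0.$$
Multiples of these forms are dense among all linear forms, so their squares span all quadratic forms.

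Choose $k\in\mathbb Z^3$ not parallel to $l$, such that $p=k+2l$ satisfies $k\cdot p\ne0$. Choose a unit vector $e\perp k$ with $e\cdot l\ne0$. Put
$$a=e-\frac{e\cdot p}{k\cdot p}\,k.$$
Then $a\cdot p=0$, $\mathcal P_ka=e$ and $a\cdot k\ne0$.

Apply three couplings, of types II, I and II:

$$\gamma_1=R\sin(l\cdot x)\,b\otimes b,\tag{20.1}$$
$$\beta_2h=2\sin((k+l)\cdot x)\Big(R^2\cos(l\cdot x)\,l\cdot h+R\,\frac{g\cdot h}{|g|^2}\Big)a\otimes a,\tag{20.2}$$
$$\gamma_3=2\mu\sin(2k\cdot x)\,e\otimes e,\qquad\mu\in\mathbb R.\tag{20.3}$$

The first gives $\Phi_1=(w^v,\ w^h+R(b\cdot w^v)\,g\cos(l\cdot x))$. Since $l\cdot g=0$,
$$B_2\Phi_1=R^2\ell(w)\big(\sin(k\cdot x)+\sin(p\cdot x)\big)a\otimes a+O(R).$$
The operator $\mathcal N$ annihilates the leading term with wave vector $p$, because $a\cdot p=0$. After the third coupling,
$$S_3=-(a\cdot k)R^2\ell(w)\Big(e\cos(k\cdot x),\ \mu(k\times e)\big(\cos(k\cdot x)+3\cos(3k\cdot x)\big)\Big)+O(R).$$

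By (18), $\delta D=O(R^3)$ and $\delta A=(a\cdot k)^2R^4\ell(w)^2M+O(R^3)$, where

$$M=\frac{e\otimes e}{4\nu|k|^2}+\frac{\mu\,[k]}{2(\nu+\eta)|k|^2}-\mu^2M'\tag{21}$$

and $M'$ is symmetric. Lemma 3 yields $\mathcal F_A(\ell^2M)\le0$.

Take $\mu=0$. Then $\mathcal F_A(\ell^2\,e\otimes e)\le0$ for a dense set of unit vectors $e$, and hence for all of them. The sum of $e\otimes e$ over an orthonormal basis is zero in $\mathbb M$, so all these inequalities are equalities. Thus $\mathcal F_A(\ell^2\,\cdot\,)$ vanishes on symmetric matrices.

Now (21) gives $\mu\,\mathcal F_A(\ell^2[k])\le0$ for every real $\mu$. The admissible vectors $k$ span $\mathbb R^3$, so $\mathcal F_A=0$.

*Eddy diffusion.* Multiply each of the couplings $B_1,\dots,B_d$ by $R$, and choose $B_1$ so that $\mathcal N(B_1w)=0$ for all constant $w$. By (18.1), the coefficient of $R^d$ in $\delta D$ is

$$\big\langle B_d\,(-\mathcal NB_{d-1})\cdots(-\mathcal NB_2)\,G_1\big\rangle,\qquad G_1=-\mathcal N'_\xi(B_1w).\tag{22}$$

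It changes sign with $B_d$. Lemma 3 and the identity $\mathcal F_A=0$ show that $\mathcal F_D$ annihilates it.

We use two choices of $B_1$, with $k\in\mathbb Z^3\setminus\{0\}$, a unit vector $a\perp k$, and arbitrary $l$. Differentiating (3) gives

$$\beta_1h=\sin(k\cdot x)(l\cdot h)\,a\otimes a\quad\Rightarrow\quad G_1=-(l\cdot w^h)(a\cdot\xi)\,(a,0)\sin(k\cdot x),\tag{23.1}$$
$$\gamma_1=\sin(k\cdot x)\,k\otimes k\quad\Rightarrow\quad G_1=-(k\cdot w^v)\,(0,k\times\xi)\sin(k\cdot x).\tag{23.2}$$

The later couplings act on single harmonics as follows.

For $y=(a,0)\sin(k\cdot x)$ with $a\ne0$, and $\gamma=2\sin(k\cdot x)\gamma_0$,

$$\langle By\rangle=[\gamma_0a],\qquad-\mathcal NBy=(0,\,2k\times\gamma_0a)\sin(2k\cdot x).\tag{24.1}$$

Here $\gamma_0a$ can be any vector.

For $y=(0,g)\sin(k\cdot x)$, and $\beta h=2\sin(k\cdot x)(b\cdot h)M$ with any symmetric $M$,

$$\langle By\rangle=(b\cdot g)M,\qquad-\mathcal NBy=-(b\cdot g)\,(2\mathcal P_kMk,\,0)\sin(2k\cdot x).\tag{24.2}$$

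Start from (23.1). With $d=2$, formula (24.1) makes (22) equal to $(l\cdot w^h)(a\cdot\xi)$ times any antisymmetric matrix. With $d=3$, use (24.1) to produce a nonzero magnetic harmonic, and then use (24.2) at wave vector $2k$. This gives the same scalar factor times any symmetric matrix.

Start instead from (23.2), and use (24.2) and (24.1) in the opposite order. This gives $(k\cdot w^v)((b\times k)\cdot\xi)$ times any symmetric matrix for $d=2$, and times any antisymmetric matrix for $d=3$.

The first family of scalar factors spans all linear forms in $\nabla w^h$. The second spans all linear forms in traceless $\nabla w^v$, because the matrices $k\otimes(b\times k)$ span the traceless matrices. Hence $\mathcal F_D=0$, and Theorem 1 is proved. ∎

**8. Error of the mean-field approximation.** A field of period $2\pi/\varepsilon$ has the decomposition
$$u=\sum_qe^{iq\cdot x}u_q(x),\qquad q\in\mathcal Q\cap\varepsilon\mathbb Z^3,$$
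with $2\pi$-periodic $u_q$ and $\|u\|=\sum_q\|u_q\|$. We call $\sum_q e^{iq\cdot x}\langle u_q\rangle$ its large-scale part, and the remainder its small-scale part.

*Linear estimates.* Put $\tau=t-s$. For any zero-mean $y$, solenoidal or not, and any periodic flux $M$,

$$\|\mathcal W_q(t,s)y\|\le C\big(e^{-c\tau}+|q|e^{-c|q|^2\tau}\big)\|y\|,\tag{25.1}$$
$$\|\mathcal W_q(t,s)\mathcal N_qM\|\le C\big(\tau^{-1/2}e^{-c\tau}+|q|e^{-c|q|^2\tau}\big)\|M\|.\tag{25.2}$$

For $q$ bounded away from zero, these follow from (7), parabolic smoothing, and the heat equation for the potential part.

For small $q$, put $\tilde y(t)=\widetilde{\mathcal W}_q(t,s)y$. Then
$$\mathcal W_q(t,s)y=\tilde y(t)-\int_s^t\mathcal W_q(t,t')\,i\mathsf n(q)\langle\alpha\tilde y(t')\rangle\,dt'.$$
The source under the integral corresponds to a solenoidal field and has size $O(|q|\,\|\tilde y\|)$. Thus (5) and (7) give (25.1). For (25.2), apply the same identity and (6) to $\Pi\mathcal N_qM$, and apply (7) to the mean $i\mathsf n(q)\langle M\rangle$.

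Either $q=0$ or $|q|\ge\varepsilon$. Summing (25.2) over $q$ therefore gives

$$\|\mathcal W(t,s)\mathcal NM\|\le C\tau^{-1/2}e^{-c\varepsilon^2\tau}\|M\|.\tag{26}$$

By this estimate and a contraction argument, (4) is locally solvable, and a solution continues as long as $\|u\|$ stays bounded.

*Proof of (a).* By (5) and (7), $\|\mathcal W(t,0)u(0)\|\le Ce^{-c\varepsilon^2t}\|u(0)\|$. Let $\mu(t)=\sup_{s\le t}e^{c\varepsilon^2s}\|u(s)\|$. Duhamel's formula and (26) give
$$\mu(t)\le C\|u(0)\|+C\varepsilon^{-1}\mu(t)^2.$$
For small $c_0$, continuity yields $\mu(t)\le2C\|u(0)\|$ for all $t$.

*Proof of (b).* Discard the harmonics of $w$ and $u_0$ whose wave vectors $K$ in $X$ satisfy $|K|>1/(16\varepsilon)$. By smoothness, this introduces errors smaller than any power of $\varepsilon$. Define
$$M(t,X,T)=\big\langle\alpha\big(G(\nabla w)+Q(w)\big)+\Sigma(\Phi[w],\Phi[w])\big\rangle.$$
Its average $\overline M$ over the fast time is the flux in (11). Set

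$$u^a=\varepsilon\Phi[w]+\varepsilon^2\big(G(\nabla w)+Q(w)\big)-\varepsilon^3\mathcal N_X\int_0^t(M-\overline M)\,dt',\tag{27}$$

where the integral is taken at fixed $X$ and $T$. It is periodic in $t$, and hence bounded.

Consider the residual $\partial_tu^a-\mathcal Lu^a+\mathcal N\Sigma(u^a,u^a)$. On a harmonic $e^{i(k\cdot x+K\cdot X)}$, the symbol of $\mathcal N$ is $i\mathsf n(k+\varepsilon K)$. Owing to the truncation, $|\varepsilon K|\le1/4$ in every term.

For $k\ne0$, the symbol equals
$$i\mathsf n(k)+\varepsilon(iK\cdot\nabla)\mathsf n(k)+O(\varepsilon^2|K|^2).$$
The terms of order $\varepsilon$ in the residual cancel by (9.1), and those of order $\varepsilon^2$ cancel by (9.2) and (9.3). The small-scale part of the residual is therefore $O(\varepsilon^3)$.

For $k=0$, the operator $\mathcal N$ is exactly $\varepsilon\mathcal N_X$. The term of order $\varepsilon^2$ vanishes because $\langle\alpha\Phi\rangle=0$. The term of order $\varepsilon^3$ is
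$$\partial_Tw-\Lambda\Delta_Xw+\mathcal N_XM-\mathcal N_X(M-\overline M),$$
which vanishes by (11). The large-scale part of the residual is therefore $O(\varepsilon^4)$, and it is solenoidal.

By (7) and (25.1), the contribution of the residual to Duhamel's formula is at most
$$C\varepsilon^4t+C\varepsilon^3(1+t^{1/2})\le C\varepsilon^2\qquad(t\le T_0/\varepsilon^2).$$

Let $r=u-u^a$. The large-scale part of $r(0)$ is solenoidal and $O(\varepsilon^2)$. Its small-scale part is $\varepsilon(u_0-\Phi[w])+O(\varepsilon^2)$, and smoothness in $X$ gives $\sum_q|q|\,\|r_q(0)\|\le C\varepsilon^2$. Thus (7) and (25.1) imply
$$\|\mathcal W(t,0)r(0)\|\le C_1\varepsilon e^{-ct}+C\varepsilon^2.$$

The nonlinear term in the equation for $r$ is $-\mathcal N\Sigma(2u^a+r,r)$. As long as $\|r\|\le(C_1+1)\varepsilon$, estimate (26) gives
$$\|r(t)\|\le C_1\varepsilon e^{-ct}+C\varepsilon^2+C\varepsilon\int_0^t(t-s)^{-1/2}\|r(s)\|\,ds.$$
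Apply (8) to the positive part of $\|r(t)\|-C_1\varepsilon e^{-ct}$, with $a=C\varepsilon^2$ and $b=C\varepsilon$. This yields
$$\|r(t)\|\le C_1\varepsilon e^{-ct}+C\varepsilon^2\qquad(t\le T_0/\varepsilon^2).$$
For small $\varepsilon$ this improves the assumed bound on $r$. The estimate therefore holds on the whole interval, and (12) follows. ∎

**9. A linearly stable state whose mean field blows up.** The two theorems show that the condition $\|u(0)\|\le c_0\varepsilon$ in Theorem 2(a) cannot be relaxed to an arbitrary multiple of $\varepsilon$.

**Corollary.** *For any $\nu,\eta>0$ there exist a diffusively stable state and zero-mean perturbations $u^\varepsilon$ of period $2\pi/\varepsilon$, with $\|u^\varepsilon(0)\|=C_*\varepsilon$, that have the following property. For every $K>0$ there is $T<1$ such that, for all small $\varepsilon$,*
$$\|u^\varepsilon(T/\varepsilon^2)\|\ge K\|u^\varepsilon(0)\|.$$

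*Proof.* Put $z=w_1^v+iw_2^v$ and $b=({\rm Re}\,z^2,{\rm Im}\,z^2,0)$. For small $\varrho>0$, Theorem 1 provides a diffusively stable state with
$$D=0,\qquad A(w)=-\varrho\,(b\otimes e_3+e_3\otimes b).$$

Consider mean fields that depend only on $X_3$ and $T$, with $w_3^v=0$ and $w^h=0$. The molecular nonlinearity vanishes on them, and (11) becomes the complex Burgers equation

$$\partial_Tz=\nu\,\partial_{X_3}^2z+\varrho\,\partial_{X_3}(z^2).\tag{28}$$

Its singularities arise from zeros of complex solutions of the heat equation [Poláčik and Šverák, 2008]. An explicit periodic solution is
$$z=\frac\nu\varrho\,\frac{\partial_{X_3}\phi}{\phi},\qquad\phi=e^{-\nu T}\cos X_3+i\big(e^{-4\nu}+e^{-4\nu T}\cos2X_3\big).$$

The function $\phi$ has no zeros for $T<1$. At $T=1$ and $X_3=\pi/2$ it vanishes, while $\partial_{X_3}\phi\ne0$. Hence $z$ is smooth for $T<1$ and unbounded as $T\to1$. It is odd in $X_3$, so it has zero mean.

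Take $u^\varepsilon(0)=\varepsilon w(\varepsilon x,0)$. By (12), for each fixed $T\in(0,1)$,
$$\varepsilon^{-1}\|u^\varepsilon(T/\varepsilon^2)\|\ge\|w(\cdot,T)\|-o(1).$$
Since $\|w(\cdot,T)\|\to\infty$ as $T\to1$, the corollary follows. ∎

The corollary makes no claim about singularities of (1). The approximation (12) is available only while the mean field is smooth.

**10. Conclusions.** Central symmetry and small-scale stability impose no identity, sign condition or bound on the eddy tensors in (11). Any such relation must come from additional assumptions on the state or its forcing. For diffusively stable periodic states, (11) approximates true solutions with the error (12) for as long as its solution is smooth. Such states are nonlinearly stable to zero-mean perturbations of amplitude $c_0\varepsilon$, and some of them amplify perturbations of amplitude $C_*\varepsilon$ without bound as $\varepsilon\to0$.

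The states constructed here depend on time and use both sources $F$ and $J$. We have not determined the range of the tensors for steady states or for $J=0$. Diffusive stability of the realizing state has been proved only for pairs $(D,A)$ near zero. For other pairs, Theorem 1 concerns the formally derived equations, and it remains open whether every pair that makes (11) parabolic is attained by a diffusively stable state.
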